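# Kolmogorov Scaling and Intermittency in the Stochastic Tetrad Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary statistics of the tetrad model of Chertkov, Pumir and Shraiman are analyzed with both noises and the shape-dependent pressure retained. For strong but finite shape isotropisation, and over an open range of parameters, we prove that the moments of the coarse-grained velocity gradient below a critical order obey Kolmogorov scaling exactly. The critical order, the anomalous exponents above it and the multifractal spectrum of the large gradients are found in closed form, with errors that vanish as the isotropisation grows. Each exponent is fixed by matching upper and lower bounds, and the anomalous ones are attained by nearly irrotational sheets. For isotropisation of any strength we also prove an algebraic lower bound on the tail of the distribution. This excludes the exponential tail conjectured for the model.

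## I. Introduction

Anomalous scaling is easy to postulate and hard to derive from nonlinear equations of motion. The problem is well understood for a passive scalar in a white-in-time flow, where the exponents belong to zero modes of closed linear equations [2]. Much less is known for models that keep the tensor nonlinearity of the Euler equation.

The tetrad model of Chertkov, Pumir and Shraiman (CPS) [1] is of this second kind. It couples the velocity gradient seen by four Lagrangian points to their size and shape. CPS estimated its probability distribution function (PDF) by discarding the noise and following deterministic trajectories back to the integral scale. After tuning one parameter they found Kolmogorov (K41) scaling of the low moments and anomalous scaling of the high ones, with exponents obtained in part numerically. They left the fluctuating problem open, conjectured that its PDF has exponential tails, and proposed strong isotropisation of the shape as a regime in which to solve it.

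Our goal is to determine the scaling in that regime and to settle the conjecture in general. The results concern the full Fokker–Planck operator of [1], with the small-scale limit taken at fixed parameters.

Two lines of work provide the context. The tetrad model has been studied by numerical semiclassical and Monte Carlo methods, with a deterministic damping in place of the shape noise [3]. Later gradient closures [4] have mostly been solved numerically, or take multifractality as an input [5]; see the reviews [6]. To our knowledge no scaling exponent of the fluctuating tetrad model has been derived. For scalar shell models, anomalous exponents have recently been calculated perturbatively [7], using rescaled variables and an intrinsic clock similar to ours. The mechanism found below, in which multiplicative growth and additive noise produce a power law, is that of Kesten and Deutsch [8].

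Section II defines the problem and states the results. Section III averages over the shape and builds Lyapunov functions from Restricted Euler dynamics. Section IV constructs the Lagrangian paths that give lower bounds, and Section V matches the two. The Appendix treats isotropisation of arbitrary strength.

## II. The Model and its Stationary State

Let $M$ be a traceless $3\times3$ matrix with symmetric part $S$, and let $\rho$ be the $3\times3$ matrix of tetrad separations. Write $|X|^2={\rm tr}\,XX^T$ and

$$\hat\rho=\rho/|\rho|\in S^8,\qquad g=\hat\rho^T\hat\rho,\qquad \Pi=g^{-1}/{\rm tr}\,g^{-1}.$$

The generator of the model, the adjoint of Eq. (7) of [1], is

$$-(1-\alpha)(M^2-\Pi\,{\rm tr}M^2)\cdot\nabla_M+\rho M\cdot\nabla_\rho+\frac{C_\eta\epsilon}{|\rho|^2}\Delta_M+C_\perp|M|\Delta_{\hat\rho}. \tag{1}$$

Here $\Delta_M$ is the Laplacian on traceless matrices and $\Delta_{\hat\rho}$ that on $S^8$. We assume $\alpha<1$ and $C_\eta,C_\perp>0$, and put

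$$k=297\,C_\perp,\qquad \kappa=(1-\alpha)k/\sqrt6 .$$

Measure lengths in units of the integral scale $L$, and $M$ in units of $(kC_\eta\epsilon/L^2)^{1/3}$. Define

$$\ell=-\ln|\rho|,\qquad Y=e^{-2\ell/3}M,\qquad d\theta=|M|\,dt/k .$$

In the time $\theta$ the generator is

$$\mathcal G=\frac{k^2}{297}\Delta_{\hat\rho}+k\mathcal B+\mathcal C, \tag{2}$$

$$\mathcal B=\frac{\rho M}{|M|}\cdot\nabla_\rho,\qquad \mathcal C=\frac1{|M|}\Big[-\sqrt6\,\kappa\,(M^2-\Pi\,{\rm tr}M^2)\cdot\nabla_M+e^{2\ell}\Delta_M\Big].$$

K41 symmetry is the invariance of (2) under shifts of $\ell$ at fixed $Y$ and $\hat\rho$. The size obeys $d\ell/d\theta=-k\sigma$, where $\sigma={\rm tr}(gS)/|M|$ and $|\sigma|\le1$.

The coefficients are smooth except where $M=0$ or ${\rm rank}\,\rho\le1$. These sets have codimension 8 and 4 in directions with nondegenerate noise, and are never hit. The drift of $M$ grows at most linearly, so the process exists for all $\theta$.

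Since $|\rho|$ carries no noise, the Gaussian PDF at the integral scale prescribes only the flux $\mu_0$ of incoming tetrads. The stationary solution $P$ is the population that this flux sustains. If $\tau$ is the time of return to $\ell=0$,

$$\mu(f)=\int d\mu_0\;{\rm E}\int_0^\tau f\,d\theta,\qquad d\mu\propto|M|\,P\,dM\,d\rho .$$

As in [1], normalization has to be imposed at each scale. We impose it on the shells $\Sigma_j=\{j\le\ell\le j+1\}$, for real $j\ge1$:

$$\langle f\rangle_r=\frac{\mu(f/|M|;\Sigma_j)}{\mu(1/|M|;\Sigma_j)},\qquad r=e^{-j}. \tag{3}$$

The corresponding probability is denoted ${\rm Pr}_r$.

We write $f\asymp f'$ when $f/f'$ lies between positive constants. We write $f\approx r^\zeta$ when, for every $\delta>0$ and every sufficiently large $C_\perp$ at fixed $\kappa$, one has $r^{\zeta+\delta}\le f\le r^{\zeta-\delta}$ for all small enough $r$.

**Theorem 1.** *Fix $0<\kappa<6$ and any $C_\eta>0$. Let*

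$$n_c=1+\tfrac94(6-\kappa).$$

*For $\kappa\le3$ put $n_\infty=n_c$ and $h_c=-\infty$. For $\kappa>3$ put*

$$n_\infty=1+\frac{81}{4\kappa},\qquad h_c=\frac{2\kappa-9}{3\kappa-9}.$$

*(a) If $0\le n<n_c$, then for all sufficiently large $C_\perp$*

$$\langle(r|M|)^n\rangle_r\asymp r^{n/3}.$$

*(b) If $n_c\le n<n_\infty$, then $\langle(r|M|)^n\rangle_r\approx r^{\zeta_n}$, where*

$$\zeta_n=n-\frac{31}6+\frac12\sqrt{81-4\kappa(n-1)}. \tag{4}$$

*(c) If $n>n_\infty$, the moment is infinite for all sufficiently large $C_\perp$ and small $r$.*

*(d) If $h<1/3$, then ${\rm Pr}_r(r|M|>r^h)\approx r^{F(h)}$, where*

$$F(h)=\begin{cases}n_c\left(\frac13-h\right),&h\ge h_c,\\[2mm] \dfrac13-h+\dfrac{[9(1-h)-\kappa]^2}{4\kappa(1-h)},&h\le h_c.\end{cases} \tag{5}$$

Call $K_j=\Sigma_j\cap\{\frac12\le|Y|\le2\}$ the bulk of the shell.

**Theorem 2.** *For any $\alpha<1$ and $C_\eta,C_\perp>0$ there are $c,C,N>0$ such that, for all $j\ge1$ and $R\ge2$,*

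$$\int_{\Sigma_j\cap\{R\le|Y|\le CR\}}P\,dM\,d\rho\;\ge\;cR^{-N}\int_{K_j}P\,dM\,d\rho\;>\;0. \tag{6}$$

Three standard facts will be used.

**(A)** If $V,f,f'\ge0$ and $\mathcal GV\le-f+f'$, then $\mu(f)\le\mu_0(V)+\mu(f')$. This is Itô's formula with localization.

**(B)** Evolving $\mu$ with absorption at $\ell=0$ can only decrease it. Hence, for any sets $K,B$ and any time $\Theta$,

$$\mu(B)\ge\frac{\mu(K)}\Theta\,\inf_K{\rm E}\int_0^{\min(\Theta,\tau)}1_B\,d\theta .$$

**(C)** Let $K$ be compact and $O$ nonempty and open, both in $\{Y\ne0,\ \ell\ge1\}$. From any point of $K$, with probability bounded below, the tetrad reaches $O$ within a bounded time and stays there for a fixed time, without being absorbed.

To see (C), note that $M$ and $\hat\rho$ have nondegenerate noise and locally bounded drift. By Girsanov's theorem they can shadow any smooth path with $M\neq0$, and $\sigma$ can be given either sign along it. Compactness gives uniformity. By K41 symmetry the constants survive shifts to larger $\ell$.

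Define $Z_j=e^{9j}\mu(K_j)$, the factor compensating for the volume of the shell. The same steering argument shows $Z_j>0$. By (B) and (C), enlarging the annulus in $K_j$, or shifting $j$ by a bounded amount, changes $Z_j$ only by a bounded factor.

## III. Shape Averaging and Restricted Euler Dynamics

Let

$$N(M)=M^2-\tfrac13{\rm tr}M^2,\qquad a=|S|^2/|M|^2,\qquad q(z)=z^2-9z,\qquad w=1+|Y|^{-3}.$$

For large $k$ we compare $\mathcal G$ with

$$\bar{\mathcal G}=\frac1{|M|}\Big[-\sqrt6\,\kappa\,N\cdot\nabla_M+e^{2\ell}\Delta_M\Big]+a\,(\partial_\ell^2-9\partial_\ell), \tag{7}$$

where $\partial_\ell$ acts at fixed $M$. This is noisy Restricted Euler dynamics coupled to a diffusion in scale. The comparison uses perturbed test functions [9], and its first correction is the $d$-wave term anticipated in [1].

**Lemma 1.** *Suppose $V(M,\ell)$ and its derivatives up to order four in $\partial_\ell$ and $|M|\nabla_M$ are $O(\Phi)$. Then there is $V_k(M,\rho)$ with*

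$$V_k=V+O(\Phi/k),\qquad \mathcal GV_k=\bar{\mathcal G}V+O(w\Phi/k).$$

*Proof.* We have $\mathcal BV=-\sigma\partial_\ell V$. The function $\sigma$ is a spherical harmonic of degree two on $S^8$, so $\Delta_{\hat\rho}\sigma=-18\sigma$. Thus $V_1=-\frac{33}2\sigma\partial_\ell V$ solves $\Delta_{\hat\rho}V_1/297+\mathcal BV=0$.

The averages over $S^8$ are $\bar g=\bar\Pi=\frac13\mathbf 1$ and $\overline{\sigma^2}=2a/33$. Also

$$\mathcal B\sigma=2\,{\rm tr}(gMS)/|M|^2-2\sigma^2,\qquad \overline{\mathcal B\sigma}=18a/33 .$$

Therefore $\mathcal BV_1+\mathcal CV$ has average $\bar{\mathcal G}V$, and we can solve

$$\Delta_{\hat\rho}V_2/297=\bar{\mathcal G}V-\mathcal BV_1-\mathcal CV .$$

The right side is a finite sum of bounded, mean-zero functions of $\hat\rho$ times functions of $(M,\ell)$. By elliptic regularity the shape factors of $V_2$ are bounded, have bounded gradient, and are smooth wherever $\Pi$ is. For $V_k=V+V_1/k+V_2/k^2$,

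$$\mathcal GV_k-\bar{\mathcal G}V=k^{-1}(\mathcal BV_2+\mathcal CV_1)+k^{-2}\mathcal CV_2=O(w\Phi/k).\qquad\square$$

The drift in (7) induces a smooth flow of the direction $M/|M|$. Along it $d\ln|M|/d\theta=\kappa\Gamma$, where $\Gamma=-\sqrt6\,{\rm tr}(M^TM^2)/|M|^3$. The next lemma limits the amplification available per unit of scale diffusion.

**Lemma 2.** *Every orbit of this flow converges to a fixed direction. At a fixed direction $a=(1+\Gamma^2)/2$, so $a\ge\Gamma$ and $a\ge\frac12$.*

*Proof.* Parametrize the flow by $\dot M=-N$, and let $I_i={\rm tr}M^i$. The Cayley–Hamilton theorem gives the relations of Vieillefosse and Cantwell [10]:

$$\dot N=-\tfrac13I_2M,\qquad \dot I_3=-\tfrac12I_2^2 .$$

The bivector $M\wedge N$ is therefore conserved. If it is nonzero, the direction moves monotonically on a great circle, and it either converges or returns.

On return $M=cM(0)$ with $c>0$. Since $M\wedge N$ is cubic, $c=1$, and $M$ is periodic. Monotonicity of $I_3$ then forces $I_2\equiv0$. But then $N$ is a nonzero constant, which contradicts periodicity.

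At a fixed direction $\dot M=\lambda M$, so $\dot N=2\lambda N=-2\lambda^2M$ and $I_2=6\lambda^2$. The claim follows from $\Gamma=\sqrt6\lambda/|M|$ and $2|S|^2=|M|^2+I_2$. $\square$

Equality $a=\Gamma=1$ holds on the irrotational sheet $M\propto{\rm diag}(1,1,-2)$.

**Lemma 3.** *Suppose $m>0$ and*

$$q(z-2m/3)+\kappa m<0. \tag{8}$$

*Then there is a smooth $W(Y)\asymp|Y|^m+|Y|^{-1}$, with $|Y|^i|\nabla^iW|=O(W)$ for each $i$, such that*

$$\bar{\mathcal G}(e^{z\ell}W)\le e^{z\ell}(-c\,wW+Ca). \tag{9}$$

*The same $W$ serves for all nearby $z$.*

*Proof.* Put $f=\kappa m\Gamma+q(z-2m/3)\,a$. By Lemma 2, every invariant measure of the directional flow lives on fixed directions, where $f$ is below a negative constant.

It follows that for some $T$ the average of $f$ over every orbit segment of length $T$ is below a negative constant. Otherwise a weak limit of averages over longer and longer segments would be an invariant measure violating this bound. Define

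$$\phi=\int_0^T(1-\theta/T)\,f(\theta)\,d\theta$$

along the orbit of each direction. Then $f+d\phi/d\theta$ equals that time average.

Choose a smooth positive $W_0$ equal to $|Y|^me^\phi$ for large $|Y|$ and to $|Y|^{-1}$ for small $|Y|$. Then

$$\frac{\bar{\mathcal G}(e^{z\ell}W_0)}{e^{z\ell}W_0}=\begin{cases}f+d\phi/d\theta+O(|Y|^{-3}),&|Y|\text{ large},\\ -5|Y|^{-3}+O(1),&|Y|\text{ small}.\end{cases}$$

So (9) holds outside a compact annulus.

Take a smooth $\chi\ge0$, compactly supported in $Y\ne0$ and equal to one on that annulus. With $S_Y$ the symmetric part of $Y$, set

$$W=W_0+B\big(\max(\chi|S_Y|^2)-\chi|S_Y|^2\big).$$

At $S=0$ the added term contributes $-10B\chi e^{z\ell}/|Y|$. For large $B$, the left side of (9) is thus strictly negative wherever $a=0$. Compactness gives (9) on the support of $\chi$. Outside that support the added constant contributes $O(ae^{z\ell})$.

Finally, changing $z$ by a small $y$ adds only $O(y)W$ inside the bracket in (9). $\square$

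Now let $0<z<9$ satisfy (8). Because $\bar{\mathcal G}e^{z\ell}=q(z)\,a\,e^{z\ell}$ and $q(z)<0$, the function $V=e^{z\ell}(W+A)$ with large $A$ obeys $\bar{\mathcal G}V\le-c\,e^{z\ell}wW$. By Lemma 1, for large $k$ the corrected $V_k$ is positive and obeys the same inequality for $\mathcal G$, with $c/2$. Fact (A) yields

$$\mu(W;\Sigma_j)\le Ce^{-zj},\qquad j\ge0. \tag{10}$$

At $z=9$, condition (8) reads $\frac49m^2-(6-\kappa)m<0$, that is, $0<m<n_c-1$. This is the origin of the critical order.

## IV. Lagrangian Paths to Small Scales and Large Gradients

From here on constants may depend on $k$ unless stated otherwise, but never on the shell. We first follow tetrads that cross many scales with $Y$ of order one.

**Lemma 4.** *Let $\kappa<6$ and $y>0$. For large $k$ and $1\le i\le j$,*

$$Z_j\le Ce^{yj},\qquad Z_j\ge c\,e^{-y(j-i)}Z_i .$$

*Proof.* We may take $y$ small. The first bound is (10) with $z=9-y$.

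For the second, take $W$ from Lemma 3 at $z=9$ and put

$$U=e^{9\ell}\big[e^{y\ell}(A-W)-e^{-y\ell}(A+W)\big].$$

Since $q(9+y)>0>q(9-y)$, a large $A>2\min W$ gives $\bar{\mathcal G}U\ge c\,w\Phi$, where $\Phi=e^{(9+y)\ell}W$. By Lemma 1, for large $k$ the corrected function has the following properties on $\ell\ge0$:

- $\mathcal GU_k\ge c'|U_k|$;
- $U_k<0$ where $\ell=0$ or $W=2A$;
- $U_k\ge1$ on some bounded open set $O\subset\{W<2A\}$.

Start in $O$, and stop the submartingale $e^{-c'\theta}U_k$ at time $\Theta$ or on leaving $\{0<\ell<D,\ W<2A\}$. For large $D$ this gives

$$1\le Ce^{(9+y)D}\Big[\Pr(\text{exit through }\ell=D\text{ by time }\Theta)+e^{-c'\Theta}\Big].$$

With $\Theta$ a large multiple of $D$, the probability is at least $ce^{-(9+y)D}$.

Shift the construction by $i$ and take $D=j-i$. Fact (C) connects $K_i$ to $O$ and the exit point to $K_j$. Then (B) gives $Z_j\ge cD^{-1}e^{-yD}Z_i$. Halving $y$ absorbs $D^{-1}$, and bounded $D$ is covered by (B) and (C) directly. $\square$

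Large gradients will be reached along sheets. Let $\omega$ be the vorticity, normalized so that $|M|^2=|S|^2+|\omega|^2$, and let

$$\xi=-\sqrt6\,{\rm tr}S^3/|S|^3\in[-1,1].$$

Given $\xi_0<1$, call a state a *$v$-sheet at level $\ell_0$* if

$$\xi\ge\xi_0,\qquad|\omega|\le v|M|,\qquad|\ell-\ell_0|\le\tfrac14 .$$

At finite $k$ the vorticity may grow slightly faster than the strain. We therefore need two kinds of step, one to suppress the vorticity and one to amplify the sheet.

**Lemma 5.** *Fix $\kappa>0$, a real $b$ and $0<\delta<1$, and ignore absorption. There are $\xi_0<1$, $T\ge2$, $v_0\in(0,1)$, and a $p>0$ depending only on $\kappa$, such that for large $k$ every $v$-sheet at level $\ell_0$ with $v\le v_0$ evolves as follows.*

*(i) Suppose $|Y|^{-3/2}=v$. With probability at least $p$, during unit time $\ell$ stays within $1$ of $\ell_0$ and $\ln|M|$ grows by between $\kappa/2$ and $2\kappa$. The state ends as a $v'$-sheet at level $\ell_0$, where $v'$ is the new value of $|Y|^{-3/2}$.*

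*(ii) Suppose $|Y|^{-3/2}\le v_0v$. With probability at least $\exp\{-T[(b+9)^2/4+\delta]\}$, during time $T$ the variable $\ell$ stays within $T/2$ of $\ell_0+b\theta$ and $\ln|M|$ grows by between $(\kappa-\delta)T$ and $(\kappa+\delta)T$. The state ends as a $ve^{2\delta T}$-sheet at level $\ell_0+bT$.*

*Proof.* Rescale by the initial values:

$$\tilde S=\frac S{|M(0)|},\qquad\tilde\omega=\frac\omega{v|M(0)|},\qquad\tilde\ell=\ell-\ell(0),\qquad s=\frac{|Y(0)|^{-3/2}}v\le1 .$$

The noise amplitude is of order $sv$ in $\tilde S$ and $s$ in $\tilde\omega$. The drift of $\omega$ is exactly $\sqrt6\kappa S\omega/|M|$. So the rescaled coefficients, and their derivatives in the rescaled variables, stay locally bounded as $v\to0$.

Consider any sequence with $k\to\infty$, $v\to0$ and convergent rescaled initial data, where $s=1$ in case (i) and $s\to0$ in case (ii). The construction of Lemma 1 applies to each smooth test function of $(\tilde S,\tilde\omega,\tilde\ell)$ with compact support in $\tilde S\ne0$. The corrected functions converge uniformly, and their images under $\mathcal G$ converge uniformly to those under the generator of

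$$\frac{d\tilde S}{d\theta}=-\frac{\sqrt6\kappa N(\tilde S)}{|\tilde S|},\qquad\tilde\ell=-9\theta+\sqrt2B_\theta,\qquad d\tilde\omega=\frac{\sqrt6\kappa\tilde S\tilde\omega}{|\tilde S|}d\theta+s\sqrt{\frac{2e^{2\tilde\ell}}{|\tilde S|}}\,dB'. \tag{11}$$

Here $B$ and $B'$ are independent Brownian motions. Such convergence of generators implies convergence in law on bounded time intervals when the limit has a unique, nonexplosive solution [9], as (11) does.

The first equation of (11) gives

$$\frac{d\ln|\tilde S|}{d\theta}=\kappa\xi,\qquad\frac{d\xi}{d\theta}=3\kappa(1-\xi^2).$$

Thus $\xi>\xi_0$ at all positive times. Choose $\xi_0\ge0.9$ so close to one that, for $\xi\ge\xi_0$, both $\kappa\xi$ and the largest eigenvalue of $\sqrt6\kappa\tilde S/|\tilde S|$ are within $\delta/2$ of $\kappa$.

In case (i), the conditions on $\ell$ have probability bounded below. Given a path of $\ell$ satisfying them, $\tilde\omega(1)$ is Gaussian with bounded mean and with covariance bounded above and below. It therefore has probability bounded below of lying in the required ball $|\tilde\omega|<e^{\tilde\ell}|\tilde S|^{-1/2}$. These bounds depend only on $\kappa$; call their product $2p$.

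In case (ii), $s=0$ and $|\tilde\omega(T)|/|\tilde S(T)|\le e^{\delta T}$. By the Cameron–Martin formula, the conditions on $\ell$ have probability at least $cT^{-1/2}e^{-T(b+9)^2/4}$. For large $T$ this exceeds twice the stated bound.

All these events can be defined by strict inequalities, so their lower bounds pass to the $\liminf$ along the sequence. If the lemma failed for arbitrarily large $k$ and small $v_0$, compactness would supply a sequence contradicting them. $\square$

**Lemma 6.** *Let $\kappa>0$, $\gamma=\kappa-2b/3>0$ and $0<\delta<\min(\gamma,1)$. Take $T$ from Lemma 5 and $k$ large. For all large multiples $\Theta$ of $T$ and all $j$ with $\min(j,\,j-b\Theta)\ge T$,*

$$e^{9j}\mu\Big(\Sigma_j\cap\big\{\big|\ln|Y|-\gamma\Theta\big|\le C_1\delta\Theta\big\}\Big)\ge Z_{j-b\Theta}\,e^{-\Theta[(9-b)^2/4+C_1\delta]}, \tag{12}$$

*where $C_1$ depends only on $\kappa$.*

*Proof.* Let $\ell_0=j+\frac12-b\Theta$. By (C), a tetrad in $K_{j-b\Theta}$ has probability bounded below of becoming a $v$-sheet at level $\ell_0$, with $v=|Y|^{-3/2}\in(v_0/4,v_0/2)$.

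Apply step (i) $\lceil3\delta\Theta/\kappa\rceil$ times. This has probability $e^{-O(\delta\Theta)}$ and increases $\ln|Y|$ by $O(\delta\Theta)$. For large $\Theta$ it leaves

$$|\omega|/|M|\le|Y|^{-3/2}\le\tfrac12v_0^2e^{-2\delta\Theta}.$$

Next apply step (ii) $\Theta/T$ times, starting with $v=v_0e^{-2\delta\Theta}$. Its hypotheses persist: $v$ grows only to $v_0$, and since $\delta<\gamma$, the value of $|Y|^{-3/2}$ at the ends of the steps never exceeds $e^{1/2}$ times its starting value.

The path avoids $\ell=0$. It ends within $\frac14$ of the middle of $\Sigma_j$, with $\ln|Y|=\gamma\Theta+O(\delta\Theta)$. It then stays in the shell for time at least $1/(4k)$, during which $|Y|$ changes by a bounded factor with probability at least $\frac12$.

Now apply (B), and use $(b+9)^2/4-9b=(9-b)^2/4$. Constant and polynomial factors are absorbed in $e^{-\delta\Theta}$. $\square$

## V. Moments and the Multifractal Spectrum

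We can now prove Theorem 1.

**Low moments.** Take $0<m<n_c-1$, and $W$ from Lemma 3 at $z=9$. For small $y$ let

$$\psi(\ell)=\frac1{\cosh y(\ell-j)},\qquad V=e^{9\ell}\psi\,(W+C/y),$$

with $C$ from (9). The derivatives of $\psi$ are $O(y\psi)$, so

$$\bar{\mathcal G}V\le e^{9\ell}\psi\left[-\frac c2wW+Ca\Big(1+\frac{\psi''+9\psi'}{y\psi}\Big)\right].$$

The last term is bounded, and it is nonpositive for $\ell\ge j+1/y$. Since $W$ diverges at zero and at infinity, that term is also absorbed by the first outside a fixed annulus $K'$ in $Y$. Lemma 1 then gives, for large $k$ and uniformly in $j$,

$$\mathcal GV_k\le e^{9\ell}\psi\,\big[-c'W+C'\,1_{K'}1_{\ell<j+1/y}\big].$$

Apply (A). The inflow and the shell $\Sigma_0$, whose measure is finite by (10), contribute $O(e^{-yj})$. Hence

$$e^{9j}\mu(W;\Sigma_j)\le Ce^{-yj}+C\sum_{1\le i\le j+1/y}e^{-y|j-i|}Z_i\le C''Z_j ,$$

where the last step is Lemma 4 with $y/2$. For $0\le n\le m+1$ we have $|Y|^{n-1}=O(W)$, and the bulk supplies the opposite inequality. Therefore

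$$e^{9j}\mu(|Y|^{n-1};\Sigma_j)\asymp Z_j . \tag{13}$$

The factor $Z_j$ cancels in (3), leaving $\langle|Y|^n\rangle_r\asymp1$. Since $r|M|\asymp r^{1/3}|Y|$, this proves (a).

**Upper bounds.** Let $\kappa>3$ and $n_c\le n<n_\infty$, and put $m=n-1$. The smaller root of the zero-mode equation $q(x)+\kappa m=0$ is

$$x_-=\tfrac92-\tfrac12\sqrt{81-4\kappa m}.$$

It is convex in $m$ and equals $2m/3$ at $m=0$ and at $m=n_c-1$. Hence $x_-\ge2m/3$ in the present range.

For $x$ slightly above $x_-$, the exponent $z=9+2m/3-x$ lies in $(0,9)$. It satisfies (8) because $q(9-x)=q(x)$. Equation (10), Eq. (13) at $n=0$ and Lemma 4 give

$$\langle|Y|^n\rangle_r\le Ce^{(x-2m/3+y)j}.$$

As $\zeta_n=n/3+2m/3-x_-$, this is the upper bound in (b).

The upper bound in (d) follows from Chebyshev's inequality. For $h\ge h_c$, use (a) with $n$ close to $n_c$. For $h\le h_c$, choose $n\in[n_c,n_\infty)$ by

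$$\sqrt{81-4\kappa(n-1)}=\frac\kappa{1-h}, \tag{14}$$

for which $\zeta_n-nh=F(h)$.

**Lower bounds.** Insert (12) in (3), and use (13) and Lemma 4:

$${\rm Pr}_r\big(\ln|Y|\ge(\gamma-C_1\delta)\Theta\big)\ge c\,e^{-y(2j+|b|\Theta)}\exp\Big\{-\Theta\Big[\frac{(9-b)^2}4+\gamma+2C_1\delta\Big]\Big\}. \tag{15}$$

Both $y$ and $\delta$ can be made arbitrarily small by increasing $k$. Three choices of path complete the proof.

1. For $h>h_c$, take $b=3\kappa-9$. Then $\gamma=6-\kappa$ and $(9-b)^2/4+\gamma=n_c\gamma$. Take $\Theta=(\frac13-h)j/\gamma+O(1)$. The condition $h>h_c$ ensures that $j-b\Theta\to\infty$, so the sheet is born inside the inertial range. Equation (15) gives the first line of (5).

2. For $h\le h_c$, take $b=\kappa/(1-h)$, and let $\Theta=j/b+O(1)$ be the largest value allowed by Lemma 6. The sheet is now born near the integral scale. We have $\gamma/b=\frac13-h$, and (15) gives the exponent $\frac13-h+(9-b)^2/(4b)$. This is the second line of (5).

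3. Fix $j\ge T$, take $b=\min(3\kappa-9,0)$ and let $\Theta\to\infty$. Here $(9-b)^2/4+\gamma=n_\infty\gamma$. Thus ${\rm Pr}_r(|Y|>R)\ge R^{-n_\infty-O(y+\delta)}$ for large $R$, which proves (c).

In the first two cases, the $O(\delta)$ loss in the threshold is removed by slightly decreasing $h$, since $F$ is continuous. This proves (d). Finally,

$$\langle(r|M|)^n\rangle_r\ge r^{nh}\,{\rm Pr}_r(r|M|>r^h),$$

with $h$ given by (14), is the lower bound in (b). $\square$

Physical velocity differences are limited by the large-scale velocity, so it is natural also to restrict the average to $r|M|<1$. Divide $0\le h\le\frac13$ into finitely many short intervals. Applying (d), the strict monotonicity of $F$, and (13) for the bulk, we obtain for every $n\ge0$

$$\big\langle(r|M|)^n\,1_{r|M|<1}\big\rangle_r\approx r^{\min_{0\le h\le1/3}[nh+F(h)]}.$$

These exponents leave $n/3$ at $n_c$ and saturate at $F(0)$. Table 1 lists some values.

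| $\kappa$ | 2 | 3 | 4 | 9/2 | 5 |
|---|---|---|---|---|---|
| $n_c$ | 10 | 31/4 | 11/2 | 35/8 | 13/4 |
| $n_\infty$ | 10 | 31/4 | 97/16 | 11/2 | 101/20 |
| $h_c$ | $-\infty$ | $-\infty$ | $-1/3$ | 0 | 1/6 |
| $F(0)$ | 10/3 | 31/12 | 11/6 | 35/24 | 17/15 |

**Table 1.** Exponents at strong isotropisation.

## VI. Conclusions

At strong isotropisation the scaling of the fluctuating tetrad model is governed by the single combination $\kappa\propto(1-\alpha)C_\perp$. The amplitude $C_\eta$ drops out of every exponent. For $0<\kappa<46/9$ we have $n_c>3$, so the second and third absolute moments scale exactly as in K41 without tuning. Higher moments depart from K41, and sheets suffice to produce the full anomaly. This supports the geometrical picture of [1].

The form of the tail differs from the one conjectured there. Theorem 2 excludes exponential and stretched exponential decay for all $\alpha<1$ and $C_\eta,C_\perp>0$. Because (6) is uniform in scale, it also applies in the intermediate range $r^{-2/3}\ll|M|\ll r^{-1}$ for which the conjecture was made. The cause is that the shape noise runs on the eddy's own clock, so each doubling of the gradient costs only a fixed factor in probability. The theorem does not address the mean-field variant of [3], which lacks this noise.

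Theorem 1 requires $1-\alpha$ to be of order $1/C_\perp$, whereas the deterministic calculation of [1] used $\alpha\le1/3$. Some restriction on $\kappa$ is necessary: Lemma 6 with $b=0$ makes the third moment diverge at large $C_\perp$ for any fixed $\kappa>81/8$. Normalizing each shell is also essential, since by (13) and Lemma 4 the shell average of $\int P\,dM$ is $\approx r^{2/3}$.

We have not determined the mean signed energy flux or the exponents at moderate $C_\perp$. All the results concern the model, and we make no quantitative claim for Navier–Stokes turbulence.

## Appendix: Algebraic Tails at Arbitrary Isotropisation

We prove Theorem 2, with $k,\kappa>0$ fixed. Let

$$S_*={\rm diag}(1,1,-2),\qquad\Pi_*=\tfrac15\,{\rm diag}(2,2,1).$$

The vector field $-(M^2-\Pi_*{\rm tr}M^2)$ equals $\frac75S_*$ at $S_*$. On the orthogonal complement of $S_*$ its linearization is diagonal:

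- the eigenvalue is $-2$ on the $12$ and $21$ entries and on ${\rm diag}(1,-1,0)$;
- the eigenvalue is $1$ on the $13$, $31$, $23$ and $32$ entries.

Both are less than $\frac75$. Hence a small closed ball $D$ of directions around $S_*$ is mapped strictly into itself, while $|M|$ grows exponentially in $\theta$.

The tensor $\Pi_*$ can be realized in two ways. The shape $g\propto{\rm diag}(1,1,2)$ has $\Pi=\Pi_*$ and ${\rm tr}(gS_*)<0$. The shapes $g\propto{\rm diag}(14,2,7)$ and $g\propto{\rm diag}(2,14,7)$, used for equal times, have mean $\Pi$ equal to $\Pi_*$ and ${\rm tr}(gS_*)>0$. These signs persist on $D$ if it is small. Mixtures of the three shapes therefore move $\ell$ in either direction, or hold it fixed, with the same mean $\Pi$.

Start with the direction in $D$ and $\ell$ within $\frac18$ of the middle of $\Sigma_j$. Choose a mixture that brings $\ell$ to the middle and holds it there. After a fixed time $T$ the direction is in the interior of $D$, and $|M|$ has at least tripled.

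Rapid alternation of the shapes, with short transitions, approximates this mixture by a continuous path of $\hat\rho$. The tensor $\Pi$ is bounded, and it is continuous at the three shapes. By Gronwall's inequality, every shape path in a narrow tube around the chosen one gives nearly the same evolution of $M$ and $\ell$.

The process $\hat\rho$ is a Brownian motion on $S^8$ with bounded drift. It therefore stays in the tube with probability at least some $2p>0$, uniformly in the initial data by compactness. The noise in $M$ has relative amplitude $O(|Y|^{-3/2})$. Once $|Y|$ exceeds a fixed threshold, it spoils the approximation with probability less than $p$.

Thus, with probability at least $p$, the tetrad remains in $\Sigma_j$ for time $T$ and returns to the starting conditions with $|M|$ at least doubled. Throughout the step $|M|$ changes by at most a fixed factor.

By (C) the starting conditions are accessible from $K_j$. At most $\log_2R+O(1)$ steps then yield a whole step spent in $R\le|Y|\le CR$. Fact (B) gives

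$$\mu\big(\Sigma_j\cap\{R\le|Y|\le CR\}\big)\ge\frac{c\,R^{-\log_2(1/p)}}{\ln R}\,\mu(K_j).$$

Passing from $\mu$ to $P$ costs one more factor of order $1/R$, which proves (6). $\square$

## References

1. M. Chertkov, A. Pumir and B. I. Shraiman, Phys. Fluids **11**, 2394 (1999); arXiv:chao-dyn/9905027.
2. K. Gawędzki and A. Kupiainen, Phys. Rev. Lett. **75**, 3834 (1995); M. Chertkov, G. Falkovich, I. Kolokolov and V. Lebedev, Phys. Rev. E **52**, 4924 (1995); B. I. Shraiman and E. D. Siggia, C. R. Acad. Sci. **321**, 279 (1995).
3. A. Naso and A. Pumir, Phys. Rev. E **72**, 056318 (2005); A. Naso, A. Pumir and M. Chertkov, J. Turbul. **8**, N39 (2007); A. Pumir and A. Naso, C. R. Physique **13**, 889 (2012).
4. L. Chevillard and C. Meneveau, Phys. Rev. Lett. **97**, 174501 (2006); L. Biferale, L. Chevillard, C. Meneveau and F. Toschi, arXiv:nlin/0612014; P. L. Johnson and C. Meneveau, arXiv:1603.02953.
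5. R. M. Pereira, L. Moriconi and L. Chevillard, arXiv:1705.09843.
6. C. Meneveau, Annu. Rev. Fluid Mech. **43**, 219 (2011); P. L. Johnson and M. Wilczek, Annu. Rev. Fluid Mech. **56** (2024).
7. A. A. Mailybaev and S. Thalabard, arXiv:2605.26359; A. A. Mailybaev, arXiv:2608.25167.
8. H. Kesten, Acta Math. **131**, 207 (1973); J. M. Deutsch, arXiv:chao-dyn/9311005.
9. G. C. Papanicolaou, D. W. Stroock and S. R. S. Varadhan, *Martingale approach to some limit theorems*, Duke Turbulence Conference (1977); S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986), Chap. 4, Sec. 8.
10. P. Vieillefosse, Physica A **125**, 150 (1984); B. J. Cantwell, Phys. Fluids A **4**, 782 (1992).
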